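\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RS}{\mathcal{R}}
\newcommand{\TS}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FS}{\mathcal{F}}
\newcommand{\DS}{\mathcal{D}}
\newcommand{\VS}{\mathcal{V}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\dht}{\mathsf{dh}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\COM}{\mathsf{COM}}

\title{A Short Proof of Path Analysis for Weak Dependency Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subject of this article is the path analysis theorem of Hirokawa and Moser.
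It bounds the derivation height of a basic term, up to a constant factor, by the
largest derivation height along a single path of the weak dependency graph. The
original proof rearranges the steps of a derivation. We show that this is
unnecessary: once the maximum over paths is replaced by a sum, the bound follows
from one induction on the length of the derivation. The argument treats full and
innermost rewriting together, does not presuppose termination, and contains the
soundness of weak dependency pairs as a special case.
\end{abstract}

\tableofcontents

\section{Introduction}

This article deals with the correctness of a method for bounding the
\emph{runtime complexity} of a term rewrite system (TRS), that is, the number of
rewrite steps that can be taken when a function is applied to data.

The method is due to Hirokawa and Moser~\cite{HM08,HM08b,HM11}, who adapted the
dependency pairs of Arts and Giesl~\cite{AG00} from termination to complexity.
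They replace a TRS $\RS$ by its \emph{weak dependency pairs}, discard the rules
that are not \emph{usable}, and split what remains along the paths of the
\emph{weak dependency graph}. Their development culminates in a theorem which
justifies all three transformations at once~\cite[Theorem~7.14]{HM11}: for full
as well as innermost rewriting, basic terms $t$ satisfy
\begin{equation}\label{eq:main}
  \dht_\RS(t) = O(\Path(t^\sharp)).
\end{equation}
Here $\dht$ is the derivation height, and $\Path(t^\sharp)$ is the largest
derivation height attained with the pairs of one path and their usable rules.%
\footnote{In~\cite{HM11} the same letter stands for the basic term on the left
and for its marked version on the right.}

The obstacle to~\eqref{eq:main} is that a derivation may follow several paths at
the same time and interleave their steps. The proof in~\cite{HM11} therefore has
two stages. First, an induction shows that weak dependency pairs preserve
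derivation height (Theorem~5.12 there). Then derivations are rearranged, by
exchanging adjacent steps, sorting the steps along a path, and commuting whole
paths, and the resulting pieces are counted (Lemmas~7.9--7.11 and~7.13, and the
proof of Theorem~7.14).

We remove the second stage by strengthening the induction hypothesis of the
first. The contributions are these.
\begin{enumerate}
\item We prove that $\dht_\RS(t)$ is at most the \emph{sum} of the derivation
heights for any family of sets of pairs that covers the walks of the graph
(Lemma~\ref{l:cover}). The proof inspects only the first step of a derivation.
It uses no rearrangement, no relative rewriting and no derivation trees.

\item We obtain~\eqref{eq:main} for arbitrary TRSs by taking the family of
maximal paths (Theorem~\ref{t:main}). The constant is the number of these paths,
and in general it cannot be lowered. A family with one member gives the
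soundness of weak dependency pairs.

\item We show that rearrangement is also dispensable when path analysis is
combined with the weight gap principle (Corollary~\ref{c:gap}).
\end{enumerate}
No result of~\cite{HM11}, or of any other paper, is assumed in the proofs.

Section~\ref{s:prel} fixes notation. Section~\ref{s:wdp} recalls weak dependency
pairs and usable rules, with one elementary lemma about each. The main theorem is
proved in Section~\ref{s:wdg} and applied to weight gaps in Section~\ref{s:gap}.
Related work is discussed in Section~\ref{s:concl}.

\section{Preliminaries}\label{s:prel}

For the basic notions of term rewriting we refer to~\cite{BN98}. A TRS is a
finite set of rules $l \to r$ in which $l$ is not a variable and contains all
variables of $r$. Throughout, $\RS$ is a TRS over a signature $\FS$ and a set
$\VS$ of variables. The roots of its left-hand sides form the set $\DS$ of
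\emph{defined symbols}, and the other symbols of $\FS$ are \emph{constructors}.

Since the signature will be extended, we call terms over $\FS$ and $\VS$
\emph{plain}. The letters $\sigma$ and $\tau$ denote substitutions with plain
values. A \emph{call} is a plain term whose root is defined. It is \emph{basic}
if no defined symbol occurs below the root.

We fix one of two settings. For a TRS $\TS$, the symbol $\to_\TS$ denotes the
rewrite relation of $\TS$ in the \emph{full} setting. In the \emph{innermost}
setting it denotes the restriction to redexes whose proper subterms are normal
forms of $\TS$. Both relations are closed under contexts. All statements below
hold in either setting.

The \emph{derivation height} of a term $s$ is
\[
  \dht_\TS(s) = \sup\{\, n \mid s \to_\TS^n s' \text{ for some } s' \,\}
  \in \mathbb{N} \cup \{\infty\}.
\]
The \emph{(innermost) runtime complexity} of $\RS$ maps $n$ to the supremum of
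$\dht_\RS(t)$ over the basic terms $t$ of size $|t| \leqslant n$.

If $f$ is not the root of a left-hand side of $\TS$, then the derivations from
$f(s_1,\dots,s_m)$ are exactly the interleavings of derivations from
$s_1,\dots,s_m$. In this case
\begin{equation}\label{eq:add}
  \dht_\TS(f(s_1,\dots,s_m)) = \dht_\TS(s_1) + \dots + \dht_\TS(s_m).
\end{equation}

\section{Weak Dependency Pairs}\label{s:wdp}

A weak dependency pair records the outermost calls in the right-hand side of a
rule and forgets the constructors around them. The two definitions of this
section are those of~\cite{HM11}.

\begin{definition}
For every $f \in \DS$ let $f^\sharp$ be a new \emph{marked} symbol. Put
$f(s_1,\dots,s_m)^\sharp = f^\sharp(s_1,\dots,s_m)$, and $x^\sharp = x$ for
variables $x$. Given $l \to r \in \RS$, write $r = C[u_1,\dots,u_m]$, where the
$u_i$ are the outermost subterm occurrences with root in $\DS \cup \VS$ (full
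setting) or in $\DS$ (innermost setting). The \emph{weak (innermost) dependency
pair} of $l \to r$, or simply its \emph{pair}, is the rule
\[
  l^\sharp \to \COM(u_1^\sharp,\dots,u_m^\sharp).
\]
Here $\COM$ is the identity if $m = 1$, and a new \emph{compound symbol} of arity
$m$ otherwise. We write $\PP$ for the set of all pairs.
\end{definition}

\begin{example}\label{ex:run}
The following TRS, shown with its pairs in the full setting, serves as a running
example.
\begin{align*}
1\colon\ \m{f}(\m{s}(x)) &\to \m{b}(\m{f}(x),\m{g}(\m{p}(x)),\m{k}(x)) &
5\colon\ \m{f}^\sharp(\m{s}(x)) &\to
   \m{c}(\m{f}^\sharp(x),\m{g}^\sharp(\m{p}(x)),\m{k}^\sharp(x)) \\
2\colon\ \m{g}(\m{s}(x)) &\to \m{g}(x) &
6\colon\ \m{g}^\sharp(\m{s}(x)) &\to \m{g}^\sharp(x) \\
3\colon\ \m{k}(\m{s}(x)) &\to \m{k}(x) &
7\colon\ \m{k}^\sharp(\m{s}(x)) &\to \m{k}^\sharp(x) \\
4\colon\ \m{p}(\m{s}(x)) &\to x &
8\colon\ \m{p}^\sharp(\m{s}(x)) &\to x
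\end{align*}
In the innermost setting the right-hand side of~8 is a nullary compound symbol.
\end{example}

For $\QQ \subseteq \PP$ we abbreviate $\dht_{\QQ \cup \RS}$ to $h_\QQ$. No pair
applies inside a plain term. On plain terms, therefore, $\QQ \cup \RS$ and $\RS$
have the same steps and normal forms, and $h_\QQ$ equals $\dht_\RS$. It follows
that for a call $s$ the $(\QQ \cup \RS)$-steps from $s^\sharp$ are precisely the
following.
\begin{itemize}
\item[(S1)] The $\RS$-steps $s^\sharp \to {s'}^\sharp$, where $s \to_\RS s'$ is a
step below the root.
\item[(S2)] The steps $s^\sharp \to v\sigma$, where $s = l\sigma \to_\RS r\sigma$
is a root step and the pair $l^\sharp \to v$ of the rule $l \to r$ belongs to
$\QQ$.
\end{itemize}
After a root step, the marked and the unmarked term fall apart in the same way.

\begin{lemma}\label{l:split}
Let $l\sigma \to_\RS r\sigma$ be a root step by a rule $l \to r$ with pair
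$l^\sharp \to v$, where $v = \COM(u_1^\sharp,\dots,u_m^\sharp)$. Then, for every
$\QQ \subseteq \PP$,
\[
  \dht_\RS(r\sigma) = \sum_{i=1}^m \dht_\RS(u_i\sigma)
  \qquad\text{and}\qquad
  h_\QQ(v\sigma) = \sum_{i=1}^m h_\QQ(u_i^\sharp\sigma).
\]
\end{lemma}
\begin{proof}
The context around the $u_i$ in $r$ consists of constructors and, in the
innermost setting only, variables $x$. In that setting $x\sigma$ is a normal
form, being a proper subterm of $l\sigma$. So the first equation follows by
repeated use of~\eqref{eq:add}. The second is trivial if $m = 1$ and an instance
of~\eqref{eq:add} otherwise.
\end{proof}

It is convenient to keep all of $\RS$ during the main induction and to discard
the superfluous rules afterwards.

\begin{definition}
Let $\QQ \subseteq \PP$. The set $\UU(\QQ)$ of \emph{usable rules} is the least
subset of $\RS$ such that, whenever $f \in \DS$ occurs in a right-hand side of
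$\QQ \cup \UU(\QQ)$, all rules of $\RS$ whose left-hand side has root $f$ belong
to $\UU(\QQ)$. Such symbols $f$ are called \emph{usable} as well.
\end{definition}

\begin{lemma}\label{l:usable}
If $t$ is basic, then $\QQ \cup \RS$ and $\QQ \cup \UU(\QQ)$ admit the same
derivations from $t^\sharp$. In particular,
$h_\QQ(t^\sharp) = \dht_{\QQ \cup \UU(\QQ)}(t^\sharp)$.
\end{lemma}
\begin{proof}
Consider the terms in which every symbol from $\DS$ is usable. The term
$t^\sharp$ is one of them, as it contains no symbol from $\DS$. In any such term
only rules of $\QQ \cup \UU(\QQ)$ match a subterm, so the two systems have the
same redexes and the same steps. These steps introduce no unusable symbol from
$\DS$.
\end{proof}

\section{Weak Dependency Graphs}\label{s:wdg}

The weak dependency graph records which pair can be applied to a call created by
another pair. We recall it from~\cite{HM11}, together with the function $\Path$.

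\begin{definition}
The \emph{weak (innermost) dependency graph} $\GG$ has node set $\PP$. It has an
edge from $u \to v$ to $u' \to v'$ if $v\sigma \to_\RS^* C[u'\tau]$ for some
context $C$ and some $\sigma,\tau$.

The \emph{congruence graph} is the finite acyclic graph obtained by contracting
every strongly connected component of $\GG$, trivial or not, to a single node. A
path $\pi = (\PP_1,\dots,\PP_k)$ in it is \emph{initial} if $\PP_1$ is a source,
and \emph{maximal} if in addition $\PP_k$ is a sink. We put
$\QQ_\pi = \PP_1 \cup \dots \cup \PP_k$ and, for basic $t$,
\[
  \Path(t^\sharp) =
  \max\{\, \dht_{\QQ_\pi \cup \UU(\QQ_\pi)}(t^\sharp) \mid
           \text{$\pi$ is initial} \,\}.
\]
\end{definition}

The induction needs just one property of the sets $\QQ_\pi$, which we now isolate.

\begin{definition}
A \emph{walk} is a finite, possibly empty, sequence of pairs in which each has an
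edge in $\GG$ to the next. It is a walk \emph{from} a call $s$ if it is empty or
its first pair $l^\sharp \to v$ satisfies $s^\sharp \to_\RS^* l^\sharp\tau$ for
some $\tau$. A set $\Pi$ of subsets of $\PP$ \emph{covers} $s$ if for every walk
from $s$ some member of $\Pi$ contains all pairs of that walk.
\end{definition}

Because of the empty walk, a set that covers a call is never empty.

\begin{example}[continued from Example~\ref{ex:run}]
The graph $\GG$ has loops at 5, 6 and 7, and edges from 5 to 6 and from 5 to 7.
The maximal paths yield the sets $\{5,6\}$, $\{5,7\}$ and $\{8\}$, which together
cover every call. The outermost calls created by rule~1 are already covered by
$\{5,6\}$ and $\{5,7\}$, the sets that contain its pair~5. Likewise $\{5,6\}$
alone covers a call created by rule~2.
\end{example}

The example shows the idea of the proof. After a root step we keep only those
sets that contain the pair of the rule applied. Each of them can perform the
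step, and together they cover the new calls.

\begin{lemma}\label{l:cover}
If $\Pi$ covers the call $s$, then
$\dht_\RS(s) \leqslant \sum_{\QQ \in \Pi} h_\QQ(s^\sharp)$.
\end{lemma}
\begin{proof}
We show by strong induction on $n \in \mathbb{N}$, for all $s$ and all $\Pi$
covering $s$, that $n \leqslant \dht_\RS(s)$ implies
$n \leqslant \sum_{\QQ \in \Pi} h_\QQ(s^\sharp)$. This is clear for $n = 0$. For
$n > 0$ choose a step $s \to_\RS s'$ with $n - 1 \leqslant \dht_\RS(s')$.
\begin{enumerate}
\item Suppose the step is below the root. Then $s^\sharp \to_\RS {s'}^\sharp$, so
every walk from $s'$ is a walk from $s$, and $\Pi$ covers $s'$. The induction
hypothesis, $\Pi \neq \varnothing$ and (S1) give
\[
  n \leqslant \sum_{\QQ \in \Pi} \bigl(1 + h_\QQ({s'}^\sharp)\bigr)
    \leqslant \sum_{\QQ \in \Pi} h_\QQ(s^\sharp).
\]

\item Suppose it is a root step $s = l\sigma \to_\RS r\sigma$, by a rule with
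pair $\alpha\colon l^\sharp \to v = \COM(u_1^\sharp,\dots,u_m^\sharp)$. By
Lemma~\ref{l:split} we can write $n - 1 = n_1 + \dots + n_m$ with natural numbers
$n_i \leqslant \dht_\RS(u_i\sigma)$. Let
$\Pi' = \{\QQ \in \Pi \mid \alpha \in \QQ\}$. This set is not empty, since
$\alpha$ by itself is a walk from $s$. We claim that for every $i$
\begin{equation}\label{eq:claim}
  n_i \leqslant \sum_{\QQ \in \Pi'} h_\QQ(u_i^\sharp\sigma).
\end{equation}
If $u_i$ is a variable, then $u_i^\sharp\sigma = u_i\sigma$ is plain and each
summand equals $\dht_\RS(u_i\sigma)$. Otherwise $u_i\sigma$ is a call, and
$(u_i\sigma)^\sharp = u_i^\sharp\sigma$ is a subterm of $v\sigma$. If $w$ is a
walk from $u_i\sigma$, then $\alpha w$ is a walk from $s$ by the definition of
$\GG$. So $\alpha w$ lies in a member of $\Pi$, and that member belongs to
$\Pi'$. Hence $\Pi'$ covers $u_i\sigma$, and~\eqref{eq:claim} holds by the
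induction hypothesis. We conclude that
\[
  n = 1 + \sum_{i=1}^m n_i
  \leqslant \sum_{\QQ \in \Pi'}
     \Bigl(1 + \sum_{i=1}^m h_\QQ(u_i^\sharp\sigma)\Bigr)
  = \sum_{\QQ \in \Pi'} \bigl(1 + h_\QQ(v\sigma)\bigr)
  \leqslant \sum_{\QQ \in \Pi} h_\QQ(s^\sharp),
\]
using in turn~\eqref{eq:claim} with $\Pi' \neq \varnothing$,
Lemma~\ref{l:split}, and (S2). \qedhere
\end{enumerate}
\end{proof}

The path analysis theorem now follows, with an explicit constant.

\begin{theorem}\label{t:main}
Let $\RS$ be a TRS and let $N$ be the number of maximal paths in its congruence
graph. In the full and in the innermost setting, every basic term $t$ satisfies
\[
  \dht_\RS(t)
  \;\leqslant \sum_{\pi \text{ maximal}}
      \dht_{\QQ_\pi \cup \UU(\QQ_\pi)}(t^\sharp)
  \;\leqslant\; N \cdot \Path(t^\sharp).
\]
\end{theorem}
\begin{proof}
The components visited by a walk form a path in the congruence graph, and every
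path extends to a maximal one. Hence $\{\QQ_\pi \mid \text{$\pi$ maximal}\}$
covers $t$. Lemmas~\ref{l:cover} and~\ref{l:usable} give the first inequality.
The second holds because maximal paths are initial.
\end{proof}

As $N$ depends only on $\RS$ and the setting, the proof of~\eqref{eq:main} is
complete. Termination of $t$ was not assumed; it is a consequence whenever
$\Path(t^\sharp)$ is finite. A path is determined by its set of nodes, so
$N \leqslant 2^K$ if $\GG$ has $K$ strongly connected components.

The rest of this section concerns the precision of the bound.

\begin{lemma}\label{l:converse}
For every call $s$ and every $\QQ \subseteq \PP$ we have
$h_\QQ(s^\sharp) \leqslant \dht_\RS(s)$.
\end{lemma}
\begin{proof}
We show by strong induction on $n$ that $n \leqslant h_\QQ(s^\sharp)$ implies
$n \leqslant \dht_\RS(s)$. Let $n > 0$ and consider the first step of a
derivation of length $n$ from $s^\sharp$. If it has the form (S1), then
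$n - 1 \leqslant \dht_\RS(s')$ by the induction hypothesis, and $s \to_\RS s'$.
If it has the form (S2), then Lemma~\ref{l:split} lets us write
$n - 1 = n_1 + \dots + n_m$ with $n_i \leqslant h_\QQ(u_i^\sharp\sigma)$. We get
$n_i \leqslant \dht_\RS(u_i\sigma)$, directly if $u_i$ is a variable and by the
induction hypothesis otherwise. So $n - 1 \leqslant \dht_\RS(r\sigma)$ by the
same lemma, and $s \to_\RS r\sigma$.
\end{proof}

The equation in the next corollary is~\cite[Theorem~5.12]{HM11}, here without
its termination hypothesis.

\begin{corollary}\label{c:exact}
Every basic term $t$ satisfies
$\Path(t^\sharp) \leqslant \dht_\RS(t) = \dht_{\PP \cup \UU(\PP)}(t^\sharp)$.
\end{corollary}
\begin{proof}
By Lemmas~\ref{l:usable} and~\ref{l:converse},
$\dht_{\QQ \cup \UU(\QQ)}(t^\sharp) = h_\QQ(t^\sharp) \leqslant \dht_\RS(t)$ for
all $\QQ \subseteq \PP$. Lemma~\ref{l:cover} with $\Pi = \{\PP\}$ gives
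$\dht_\RS(t) \leqslant h_\PP(t^\sharp)$.
\end{proof}

The factor $N$ in Theorem~\ref{t:main} can be needed in full.

\begin{example}
Fix $k$, and take the rule $\m{f}_k(\m{s}(x)) \to \m{f}_k(x)$ together with
\[
  \m{f}_i(x) \to \m{b}(\m{g}_i(x),\m{g}'_i(x)) \qquad
  \m{g}_i(x) \to \m{f}_{i+1}(x) \qquad
  \m{g}'_i(x) \to \m{f}_{i+1}(x)
\]
for $0 \leqslant i < k$. The congruence graph is a chain of $k$ diamonds. It has
$3k+1$ nodes and $N = 2^k$ maximal paths. For $t_n = \m{f}_0(\m{s}^n(\m{0}))$ we
have $\dht_\RS(t_n) = 2^k(n+3) - 3$ and $\Path(t_n^\sharp) = n + 2k$, and the
quotient tends to $N$ as $n$ grows. The example also shows that the number of
maximal paths has no quadratic bound in the number of nodes, contrary to a
remark following~\cite[Corollary~7.15]{HM11}.
\end{example}

\section{The Weight Gap Principle}\label{s:gap}

In~\cite[Corollary~7.15]{HM11} each initial path is analysed by two matrix
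interpretations. One decreases along usable rules and grows by at most a
constant, the \emph{weight gap}, along pairs. The other counts the steps in the
last component of the path. The proof given there again works with sorted
derivations. We show that sorting can be avoided here too.

Only the numerical behaviour of the interpretations matters, so we state the
result for arbitrary measures $A_\pi$ and $B_\pi$. In~\cite{HM11} these are the
first coordinates of the two interpretations. How such measures are obtained from
matrices is a separate matter, which we do not revisit.

\begin{corollary}\label{c:gap}
Suppose that for every initial path $\pi = (\PP_1,\dots,\PP_k)$ there are
$\Delta_\pi \in \mathbb{N}$ and maps $A_\pi, B_\pi$ from terms to $\mathbb{N}$
with the following properties. For basic $t$, both $A_\pi(t^\sharp)$ and
$B_\pi(t^\sharp)$ are $O(|t|^d)$, and every step $u \to u'$ in a derivation over
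$\QQ_\pi \cup \UU(\QQ_\pi)$ from $t^\sharp$ satisfies
\begin{enumerate}
\item $A_\pi(u') < A_\pi(u)$ if its rule is in $\UU(\QQ_\pi)$, and
$A_\pi(u') \leqslant A_\pi(u) + \Delta_\pi$ otherwise;
\item $B_\pi(u') < B_\pi(u)$ if its rule is in $\PP_k$, and
$B_\pi(u') \leqslant B_\pi(u)$ otherwise.
\end{enumerate}
Then the (innermost) runtime complexity of $\RS$ is $O(n^d)$.
\end{corollary}
\begin{proof}
Fix $\pi$ and a finite derivation over $\QQ_\pi \cup \UU(\QQ_\pi)$ from
$t^\sharp$. Let it have $n_0$ steps by usable rules and $n_i$ steps by pairs of
$\PP_i$. Summing the first condition over all steps gives
$n_0 \leqslant A_\pi(t^\sharp) + \Delta_\pi(n_1 + \dots + n_k)$; this is the
weight gap argument of~\cite[Theorem~6.5]{HM11}. By Theorem~\ref{t:main} it
remains to prove $n_i \leqslant B_\rho(t^\sharp)$ for
$1 \leqslant i \leqslant k$, where $\rho = (\PP_1,\dots,\PP_i)$.

Throughout the derivation, a marked symbol has plain arguments and only compound
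symbols above it. Suppose a pair $\alpha$ is applied at position $p$. Compound
symbols are never rewritten, so every later step is at, below or parallel to $p$.
A later pair step at or below $p$ rewrites an $\RS$-reduct of a marked subterm
created either by this $\alpha$-step or by an intermediate pair step at or below
$p$. By induction its pair is reachable from $\alpha$ in $\GG$.

Now omit every step by a pair outside $\QQ_\rho$, along with all later steps at
or below its position. The other later steps are parallel to that position, so
their redexes are unchanged. We are left with a derivation over
$\QQ_\rho \cup \RS$ from $t^\sharp$, which by Lemma~\ref{l:usable} is one over
$\QQ_\rho \cup \UU(\QQ_\rho)$. It retains all $n_i$ steps by pairs of $\PP_i$,
because $\PP_i$ is not reachable from $\PP_{i+1},\dots,\PP_k$. The second
condition for $\rho$ yields $n_i \leqslant B_\rho(t^\sharp)$.
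\end{proof}

\section{Conclusion}\label{s:concl}

We have derived the path analysis theorem from one induction
(Lemma~\ref{l:cover}) and two observations of a few lines each
(Lemmas~\ref{l:split} and~\ref{l:usable}). Counterparts of all three are already
needed in~\cite{HM11} before any graph is considered. The only additional work
for the graph is to pass from $\Pi$ to $\Pi'$ at a root step.

We end with the relation to earlier work. The theorem, the notions in its
statement and the weight gap principle belong to Hirokawa and
Moser~\cite{HM08,HM08b,HM11}. The case distinction in Lemma~\ref{l:cover} is
taken from the proof of~\cite[Lemma~5.4]{HM11}, which corresponds to
$\Pi = \{\PP\}$, and Lemma~\ref{l:converse} spells out the other half of that
lemma. Lemmas~\ref{l:split} and~\ref{l:usable} are variants
of~\cite[Lemmas~5.1, 5.5 and~5.11]{HM11}. What we add is the induction hypothesis
for covering families, which to our knowledge has not been used before.

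Later work handles the independence of parallel calls by representing
computations as trees. Noschinski, Emmes and Giesl~\cite{NEG13} use chain trees
for innermost rewriting. Avanzini and Moser~\cite{AM16} reprove the soundness of
weak dependency pairs by a simulation, and use derivation trees for a different
decomposition of the graph, in which bounds are multiplied. Weak dependency pairs
and usable rules have been formalised by Avanzini, Sternagel and
Thiemann~\cite{AST15}.

The closest later result that we know is the dependency graph processor of
Kassing, Spitzer and Giesl~\cite{KSG25}. It analyses each component together with
a set of its predecessors in which any two nodes are comparable under
reachability. Their result extends to probabilistic systems, but is confined to
innermost rewriting. Moreover, it is formulated for annotated dependency pairs
and chain trees, which first have to be related to the derivations of the given
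system. Lemma~\ref{l:cover} needs no such intermediate representation, since it
compares derivation heights directly.

\end{document}
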